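\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Positivity Violation of Magnetic Gluons in Finite Temperature
Landau Gauge Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnetic gluons are expected to stay confined above the deconfinement
transition, in the sense that they cannot be represented in a state space of
positive metric. So far this rests on truncations, expansions, simulations,
or an assumed zero of the gluon propagator. Here a proof is given. In SU(2)
and SU(3) lattice gauge theory the correlation functions of the static
magnetic gluon field violate reflection positivity in a spatial direction.
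This holds at every temperature and coupling, and for every choice of local
minima of the Landau gauge functional. For other SU($N$) it holds in absolute
Landau gauge, and for all local minima if the magnetic propagator is
continuous and non-zero at one on-axis momentum. A corresponding theorem is
obtained for the three-dimensional continuum theory. Nothing is assumed about
the electric gluon or the ghost. The result concerns the full set of
correlation functions and does not determine the order at which positivity
first fails.
\end{abstract}

\section{Introduction}

The static magnetic sector of Yang-Mills (YM) theory is not expected to become
perturbative at any temperature. Maas, Gr\"uter, Alkofer and Wambach
\cite{MGAW} investigated it with truncated Dyson-Schwinger equations (DSE) in
Landau gauge. They kept only the lowest Matsubara frequency and found the
equations of three-dimensional YM theory, provided that the electric dressing
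function $Z_L$ is negligible against the magnetic one, $Z_T$. Under these
assumptions they concluded that a spatial form of gluon confinement survives at
high temperature. Confinement is meant there as the absence of gluons from the
positive-metric state space.

The present paper proves a statement of this kind without truncation, without
a condition on $Z_L$, and at all temperatures. The argument has three steps.
The Gribov horizon limits the magnetic flux carried by a long tube. Reflection
positivity would transfer this limit to a single thin slab. The actual flux
through a thin slab, however, exceeds the limit with non-zero probability.

Section 2 defines the ensembles and the criterion, and section 3 reviews what
is known. The three steps are carried out in section 4 and lead to the main
result, theorem \ref{main}. Section 5 relates the argument to the propagator
and treats the high-temperature limit in the continuum. The last section
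summarizes and lists what is left open.

\section{Gauge-fixed ensembles}

\subsection{Formulation}

The lattice has $N_t\times L^3$ sites $x=(x_0,\mathbf x)$, with $N_t\ge2$,
$\mathbf x=(x_\perp,z)$ and $x_\perp=(x_1,x_2)$. It is periodic, and $T=1/N_t$
in lattice units. The link variables are
$U_{xy}=U_{yx}^\dagger\in\mathrm{SU}(N)$. The action is real and invariant
under gauge transformations and translations. Its only further property needed
is that a change of one link alters it by at most a constant independent of
$L$. The Wilson action at any finite $\beta$ qualifies.

The Hermitian generators obey $\tr t^at^b=\delta^{ab}/2$, and $t^1,t^2,t^3$
are half the Pauli matrices in the upper left block. The gluon field, with the
coupling absorbed, is
\[
A^a_{xy}=2\Im\tr(t^aU_{xy})=-A^a_{yx}.
\]
For matrices $|Y|^2=\tr YY^\dagger$. For functions $\|\cdot\|$ is the $\ell^2$
norm, $\nabla$ the difference along links and $\Delta$ the lattice Laplacian.
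The symmetric difference is
$d_if(x)=[f(x+\hat\imath)-f(x-\hat\imath)]/2$.

\subsection{Gauge symmetry}

Landau gauge is reached by transforming each configuration,
$U_{xy}\to\gamma_xU_{xy}\gamma_y^\dagger$, to a local minimum of
$\sum_{\rm links}|U_{xy}-1|^2$. The rule which selects one of these Gribov
copies \cite{Gribov} is arbitrary and may be random. If it always selects a
global minimum, the gauge is called absolute. Expanding
$\gamma_x=e^{i\omega_x}$ to first and second order gives
\begin{gather}
\sum_{y\sim x}A^a_{xy}=0, \label{div}\\
\sum_{\rm links}\Re\tr\big[(\omega_x^2+\omega_y^2-2\omega_y\omega_x)U_{xy}\big]
\ge0 \label{hess}
\end{gather}
for all traceless Hermitian $\omega$. These conditions define the Gribov
region. Gauge fixing is followed by a random translation and a random global
color rotation, so that the resulting measure has both symmetries.

An \emph{ensemble} is any weak limit of these measures along a sequence
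$L\to\infty$. Such limits exist because the group is compact. For finitely
supported $\omega$, eqs.~(\ref{div}) and (\ref{hess}) are closed conditions on
finitely many links. They therefore hold on the support of the ensemble. In
the absolute gauge the same applies to minimality under finitely supported
gauge transformations.

\subsection{Positivity criterion for confinement}

One color component of the static spatial field and its curl will suffice:
\begin{equation}
\cA_i(\mathbf x)=\frac1{2N_t}\sum_{x_0}
\big(A^3_{x,x+\hat\imath}+A^3_{x-\hat\imath,x}\big),\qquad
B=d_1\cA_2-d_2\cA_1 .
\end{equation}
Thus $4B(\mathbf x)$ is the time average of the circulation of $A^3$ around
the $2\times2$ square centered at $\mathbf x$.

Let $\theta$ be the reflection $z\to1-z$. If the magnetic gluon field acted in
a positive-metric space of screening states, with $z$ as the direction of
evolution, then
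\begin{equation}
\langle F\,\theta F\rangle\ge0 \label{RP}
\end{equation}
would hold for every real polynomial $F$ in the variables $B(x_\perp,z)$ with
$z\ge1$. This is reflection positivity \cite{OS}. For linear $F$ it is the
positivity which underlies the K\"all\'en-Lehmann representation.

The restriction to $B$ is essential. The vector potential in Landau gauge has
indefinite metric already in free Maxwell theory. Its curl is gauge invariant
there and satisfies (\ref{RP}), as does the curl of a free massive vector
field. A violation for $B$ is therefore not the familiar effect of unphysical
polarizations. Gauge-invariant observables of the Wilson theory remain
reflection positive \cite{OS}.

It is convenient to use the generating functional
$W[j]=\ln\langle\exp\sum jB\rangle$. Suppose that a finitely supported source
$j$ lies in $z\ge1$, that $\theta j$ is a translate of $j$, and that
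\begin{equation}
W[j+\theta j]<2W[j]. \label{viol}
\end{equation}
Then $F=\exp(\sum jB)-e^{W[j]}$ has
$\langle F\theta F\rangle=e^{W[j+\theta j]}-e^{2W[j]}<0$. Since $B$ is
bounded, the exponential series can be cut off at finite order without
changing this sign. Hence (\ref{viol}) implies that (\ref{RP}) fails.

\section{Earlier results}

The high-temperature DSE of ref.~\cite{MGAW}, including the electric gluon,
were solved in ref.~\cite{MWGA} with modeled vertices. The magnetic propagator
of these solutions vanishes at zero momentum, which is incompatible with
positivity. The same zero was derived without truncation by Zwanziger
\cite{Z91}, and at finite temperature by Zahed and Zwanziger \cite{ZZ}, from a
bound on $W$. That derivation needs the free energy density to be analytic in
the source. Simulations on large lattices find a non-zero propagator at zero
momentum in three and four dimensions \cite{large}, which speaks against this
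hypothesis \cite{MZ}.

The Gribov horizon also gives an unconditional bound on the propagator
\cite{Z12}. In three dimensions, with coupling $g_3$, it reads
\begin{equation}
\frac{g_3^2}{3\pi^2}\int_0^\infty dk\,\frac{Z_T(k)}{k^2}\le N . \label{Zw}
\end{equation}
It excludes a massless gluon, but admits a massive one of positive norm. Only
in two dimensions does the corresponding bound force a zero.

Positivity violation of the propagator itself is seen in simulations, both in
three dimensions \cite{CMT} and at finite temperature \cite{Silva}.
Analytically it follows from the perturbative asymptotics in four dimensions
\cite{OZ}, and it has been shown at one loop in the massive YM model
\cite{Kondo}. No non-perturbative proof of a violation of (\ref{RP}) seems to
be available in more than two dimensions.

\section{Positivity violation at finite temperature}

Fix an integer $m\ge1$ and divide space into slabs $(n-1)m<z\le nm$. For a
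real function $h(x_\perp)$ supported in the square $|x_1|,|x_2|\le R$, define
the smeared flux through the $n$-th slab and a constant $c_h$ by
\begin{equation}
X_n(h)=\frac1m\sum_{z\in{\rm slab}\ n}\ \sum_{x_\perp}h(x_\perp)B(x_\perp,z),
\qquad c_h=7(R+2)\|\Delta h\| .
\end{equation}
Here $\Delta$ and the norm are two-dimensional. A source with
$\sum jB=X_1(h)+\dots+X_n(h)$ for some $h$ and $n$ will be called a
\emph{tube source}. Its mirror image is one of its translates.

\subsection{Flux through a long tube}

The starting point is a consequence of (\ref{hess}) for one color component.
It is a variant of eq.~(A12) of ref.~\cite{Z12}.

\begin{lemma}\label{horizon}
Let $u,v$ be real, finitely supported functions on $\mathbb Z^3$, with $u=x_i$
on the support of $v$ and on its nearest neighbors. In the Gribov region
\begin{equation}
\Big|\sum_{\mathbf x}v\,\cA_i\Big|\le\|\nabla u\|\,\|\nabla v\|. \label{uv}
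\end{equation}
\end{lemma}

\begin{proof}
Insert the time-independent function $\omega=ut^1+vt^2$ in (\ref{hess}). Then
\[
\omega_x^2+\omega_y^2-2\omega_y\omega_x
=(\omega_x-\omega_y)^2+i(u_xv_y-u_yv_x)t^3 .
\]
The first term is a positive semi-definite matrix $Y$, for which
$\Re\tr YU\le\tr Y$. For arbitrary $u$ and $v$ it follows that
\[
\sum_{\rm links}(u_xv_y-u_yv_x)A^3_{xy}
\le N_t\big(\|\nabla u\|^2+\|\nabla v\|^2\big).
\]
Replacing $(u,v)$ by $(su,\pm v/s)$ and optimizing in $s$ bounds the modulus
of the left side by $2N_t\|\nabla u\|\|\nabla v\|$. By (\ref{div}) the left
side is $\sum_xv_x\sum_{y\sim x}(u_y-u_x)A^3_{yx}$. For the given $u$ this
equals $-2N_t\sum v\cA_i$.
\end{proof}

\begin{lemma}\label{tube}
For fixed $h$ and $n\to\infty$, uniformly in the Gribov region,
\begin{equation}
|X_1(h)+\dots+X_n(h)|\le n\,c_h+o(n). \label{long}
\end{equation}
\end{lemma}

\begin{proof}
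Summation by parts gives
$\sum_{x_\perp}hB=\sum_{x_\perp}(d_2h\,\cA_1-d_1h\,\cA_2)$. Put $r=R+2$. Let
$a(s)=s$ and $b(s)=1$ for $|s|\le r$, and let both functions go linearly to
zero at $|s|=2r$ and vanish beyond. The product $a(x_1)b(x_2)$ changes by at
most one along each link. It changes on at most $16r^2$ links in direction 1
and $8r^2$ links in direction 2.

Take $u=a(x_1)b(x_2)$ for $0\le z\le mn+1$ and $v=d_2h$ for $1\le z\le mn$,
both zero elsewhere. Then
\[
\|\nabla u\|^2\le24r^2mn+O(1),\qquad
\|\nabla v\|^2=mn\|\nabla d_2h\|^2+O(1),
\]
and lemma \ref{horizon} bounds the term with $\cA_1$. The term with $\cA_2$ is
bounded by exchanging the two directions. Finally,
$\sin^2k\le4\sin^2(k/2)$ gives
$\|\nabla d_1h\|+\|\nabla d_2h\|\le\sqrt2\,\|\Delta h\|$, and $\sqrt{48}<7$.
\end{proof}

\subsection{Flux through a single slab}

The next step uses repeated reflections, as in the chessboard estimates of
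statistical mechanics \cite{FILS}.

\begin{lemma}\label{slab}
Consider any translation-invariant probability measure on the Gribov region.
If no tube source satisfies (\ref{viol}), then every configuration in the
support of the measure obeys
\begin{equation}
|X_1(h)|\le c_h\qquad\text{for all }h. \label{thin}
\end{equation}
\end{lemma}

\begin{proof}
Let $W_n=\ln\langle\exp(X_1+\dots+X_n)\rangle$. By translation invariance the
assumption says that $W_{2n}\ge2W_n$. Hence $W_1\le2^{-p}W_{2^p}$ for every
$p$, and lemma \ref{tube} gives $W_1\le c_h$. Applied to $\pm sh$, this reads
\[
\big\langle e^{s(\pm X_1(h)-c_h)}\big\rangle\le1\qquad\text{for all }s>0 .
\]
So $|X_1(h)|\le c_h$ with probability one. Since $X_1(h)$ is continuous, the
bound holds on the whole support.
\end{proof}

\subsection{Gribov copies of weak fields}

It remains to find a configuration in the ensemble which breaks (\ref{thin}).
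The difficulty is that gauge fixing is non-local and the choice of copy is not
under control. The following lemma shows that, inside a large box, every copy
of a weak field is weak on average. Its proof averages the second variation
over projections of constant vectors. This device is taken from the stability
theory of harmonic maps \cite{HW}.

\begin{lemma}\label{copy}
Let $\Lambda$ be a finite set of sites, and $|\partial\Lambda|$ the number of
links leaving it. Suppose $U_{xy}=\gamma_xV_{xy}\gamma_y^\dagger$ on the links
inside $\Lambda$. Let $U$ satisfy (\ref{hess}) with $N=2$ or $3$, or let it be
in absolute Landau gauge with any $N$. Then
\begin{equation}
\sum_{{\rm links\ in}\ \Lambda}|U-1|^2\le
C\Big(\sum_{{\rm links\ in}\ \Lambda}|V-1|^2+|\partial\Lambda|\Big),
\label{energy}
\end{equation}
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
In the absolute gauge, undo $\gamma$ in $\Lambda$. This cannot lower the gauge
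functional. It turns the inner links into $V$ and changes the term of each
boundary link by at most $4N$, which proves (\ref{energy}).

For local minima let $\tau_a=\sqrt2\,t^a$ and $c=(N^2-1)/N$, so that
$\sum_a\tau_a^2=c$. Insert in (\ref{hess})
\[
\omega_x=\sum_a\tau_a\Re\tr(\tau_a\gamma_xY^\dagger)\quad(x\in\Lambda),
\qquad\omega_x=0\quad(x\notin\Lambda).
\]
Sum over $Y$ in an orthonormal basis of the complex $N\times N$ matrices,
regarded as a real vector space with scalar product $\Re\tr YY'^\dagger$. A
boundary link contributes $c\Re\tr U\le cN$. With
$\Gamma=\gamma_x\gamma_y^\dagger$, an inner link contributes
\[
2c\Re\tr U-2Q(U,\Gamma),\qquad
Q(U,\Gamma)=\sum_{a,b}\Re\tr(\tau_b\tau_aU)\,\Re\tr(\tau_b\tau_a\Gamma).
\]

Consider first $\Gamma=U$. The identity
$\sum_a\tr(\tau_aY)\tr(\tau_aY')=\tr YY'-\tr Y\tr Y'/N$ yields
\begin{align*}
\sum_{a,b}|\tr\tau_b\tau_aU|^2&=N^2-2+|\tr U|^2/N^2,\\
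\sum_{a,b}(\tr\tau_b\tau_aU)^2&=(1+1/N^2)(\tr U)^2-(2/N)\tr U^2 ,
\end{align*}
and $2Q(U,U)$ is the real part of the sum of these two lines. Write
$\tr U=N(1-s+iq)$, so that $|U-1|^2=2Ns$. For SU(2) one has $q=0$ and
$\tr U^2=(\tr U)^2-2$. For SU(3) one has $\tr U^2=(\tr U)^2-2\tr U^\dagger$.
Therefore
\begin{equation}
2c\Re\tr U-2Q(U,U)=
\begin{cases}-2s-2s^2,&N=2,\\-2s-5s^2+3q^2,&N=3.\end{cases} \label{f}
\end{equation}
For $N=3$ choose eigenphases $\alpha_l$ with sum zero and put
$\Pi=\prod_l|\sin(\alpha_l/2)|\le1$. Then
\[
3|q|=\Big|\sum_l\sin\alpha_l\Big|=4\Pi,\qquad
3s=2\sum_l\sin^2\frac{\alpha_l}2\ge6\Pi^{2/3}\ge6\Pi ,
\]
so $|q|\le2s/3$. In both cases (\ref{f}) is at most $-2s=-|U-1|^2/N$.

In general $|\Gamma-U|=|V-1|$. The form $Q$ is real bilinear, and
\[
Q(1,\Gamma-U)=c\Re\tr(\Gamma-U)=\tfrac c2\big(|U-1|^2-|\Gamma-1|^2\big).
\]
Splitting $Q(U,\Gamma-U)=Q(1,\Gamma-U)+Q(U-1,\Gamma-U)$ thus gives
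\[
|Q(U,\Gamma)-Q(U,U)|\le C\,|V-1|\,\big(|U-1|+|V-1|\big).
\]
An inner link consequently contributes at most $-|U-1|^2/(2N)+C'|V-1|^2$. The
sum of all contributions is non-negative, which is (\ref{energy}).
\end{proof}

\subsection{Violation of positivity}

\begin{theorem}\label{main}
Let the action and $N_t$ be as in section 2.1. Let $N=2$ or $3$ with any
choice of local minima, or let $N\ge2$ be arbitrary in absolute Landau gauge.
Then, for every ensemble and every slab thickness $m$, there is a tube source
with $W[j+\theta j]<2W[j]$. In particular the correlation functions of the
static magnetic field $B$ violate reflection positivity. They still do so
after $B$ is averaged over slabs of any thickness.
\end{theorem}

\begin{proof}
Take a smooth function $H\not\equiv0$ with support in $(-1/4,1/4)^2$, and let
$h(x_\perp)=H(x_\perp/\ell)$ with $\ell$ a large integer. Below, constants $C$
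depend on $N$, $N_t$, $m$ and $H$ only. Since $R\le\ell$ and
$\|\Delta h\|\le C/\ell$, one has $c_h\le C$ for all $\ell$. By lemma
\ref{slab} it suffices to show that $X_1(h)$ takes arbitrarily large values on
the support of the ensemble as $\ell$ grows.

Write $X_1(h)=\sum_{\rm links}J_{xy}A^3_{xy}$. The current $J$ lives on
$O(\ell^2)$ links of the first slab. It is conserved, because $B$ is a sum of
circulations. Moreover
\begin{equation}
|J|\le C/\ell,\qquad
\sum J^2\longrightarrow\kappa=\frac1{mN_t}\int|\nabla H|^2>0
\quad(\ell\to\infty). \label{J}
\end{equation}

\emph{A gauge-invariant event.} Fix $\lambda\ge1$. Call the product of the
time circle with the cube $-\ell/2<x_1,x_2,z\le\ell/2$ a cell. For large
$\ell$ it contains the support of $J$. On it set
$V^0_{xy}=\exp(i\lambda J_{xy}t^3)$. Repeat this pattern in a cubic box
$\Lambda$ of $M^3$ cells, where $M=\ell^2$, with $V^0=1$ on the links between
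cells.

Let $E$ be the event that inside $\Lambda$
\[
U_{xy}=\gamma_xV_{xy}\gamma_y^\dagger
\quad\text{for some $\gamma$ and some $V$ with }
|V_{xy}-V^0_{xy}|\le\ell^{-2}.
\]
This event is gauge invariant, so its probability may be computed before gauge
fixing. It concerns finitely many links and has positive Haar measure. By the
condition on the action, its probability has a positive lower bound
independent of $L$. As $E$ is closed, the bound passes to the limit. Hence the
support of the ensemble contains some $U\in E$.

\emph{Choice of a cell.} By (\ref{J}) the sum of $|V-1|^2$ over $\Lambda$ is
at most $C\lambda^2M^3$. Also $|\partial\Lambda|=6N_t(M\ell)^2=6N_tM^3$. Lemma
\ref{copy} therefore provides a cell in which $\sum|U-1|^2\le C\lambda^2$. The
support is translation invariant, so this may be taken to be the original
cell. From $|\gamma_x-\gamma_y|\le|U_{xy}-1|+|V_{xy}-1|$ it follows that
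\begin{equation}
\sum_{\rm cell}|V-1|^2+\sum_{\rm cell}|\nabla\gamma|^2\le C\lambda^2 .
\label{grad}
\end{equation}
Let $\gamma_*$ be the value of $\gamma$ in the cell closest to its cell
average. The Poincar\'e inequality gives
$\sum_{\rm cell}|\gamma-\gamma_*|^2\le C\lambda^2\ell^2$. The support is also
invariant under $U\to\gamma_*^\dagger U\gamma_*$, so one may assume
$\gamma_*=1$.

Put $\delta=\gamma-1$. On each line of the cell parallel to the $z$-axis,
\[
|\delta(z)|^2\le\frac2\ell\sum_{z'}|\delta(z')|^2
+2\ell\sum_{z'}|\nabla_z\delta(z')|^2 .
\]
Summing over the part of the first slab inside the cell gives
\begin{equation}
\sum_{\rm slab}|\delta|^2\le C\lambda^2\ell . \label{trace}
\end{equation}

\emph{The flux after gauge fixing.} From
$U_{xy}-1=\gamma_x(V_{xy}-1)\gamma_y^\dagger+(\gamma_x-\gamma_y)\gamma_y^\dagger$
one obtains
\begin{gather*}
U_{xy}=V_{xy}+(\delta_x-\delta_y)+\rho_{xy},\\
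|\rho_{xy}|\le(|\delta_x|+|\delta_y|)\,|V_{xy}-1|
+|\delta_y|\,|\gamma_x-\gamma_y| .
\end{gather*}
Insert this in $X_1(h)=2\sum J\,\Im\tr(t^3U)$. The term $\delta_x-\delta_y$
drops out, since $J$ is conserved. By the Cauchy-Schwarz inequality and
(\ref{J})--(\ref{trace}), the term $\rho$ contributes at most
\[
\frac C\ell\,(\lambda^2\ell)^{1/2}(\lambda^2)^{1/2}=C\lambda^2\ell^{-1/2}.
\]
Replacing $V$ by $V^0$ costs at most $C\ell^{-2}\sum|J|\le C/\ell$. Hence, at
fixed $\lambda$,
\begin{equation}
X_1(h)=\sum2J\sin(\lambda J/2)+O(\lambda^2\ell^{-1/2})
\longrightarrow\kappa\lambda\qquad(\ell\to\infty).
\end{equation}
Choosing first $\lambda$ and then $\ell$ large gives $X_1(h)>c_h$. Lemma
\ref{slab} now yields the required source.
\end{proof}

All Matsubara frequencies and the electric gluon are present in this proof.
Their dynamics enters only through the non-zero probability of $E$. The theorem
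therefore holds on both sides of the deconfinement transition.

\section{The high-temperature limit}

\subsection{A sum rule for the magnetic propagator}

Lemma \ref{slab} does not refer to the action. It can be converted into a
condition on the two-point function. This covers all $N$ and all local minima,
as well as any effective theory for the static modes whose configurations lie
in the Gribov region. Write
\[
\langle B(\mathbf x)B(0)\rangle=\int e^{i\mathbf k\mathbf x}\,d\nu(\mathbf k),
\qquad
\varphi_m(k_3)=\frac1m\sum_{z=1}^me^{ik_3z},
\]
and $\hat k_\perp^2=4\sin^2(k_1/2)+4\sin^2(k_2/2)$.

\begin{theorem}\label{sum}
Consider any translation-invariant probability measure on the Gribov region of
SU($N$). If no tube source of slab thickness $m$ satisfies (\ref{viol}), then
\begin{equation}
\int\frac{|\varphi_m(k_3)|^2}{\hat k_\perp^4}\,d\nu(\mathbf k)\le\frac{49}4 .
\label{rule}
\end{equation}
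Suppose that the static propagator $D_{ij}(\mathbf k)$ of $\cA$ is continuous
near some point $(0,0,k_3)$, and that $D_{11}+D_{22}>0$ at this point. Then
(\ref{rule}) is false, and reflection positivity is violated for every $m$.
\end{theorem}

\begin{proof}
Let $\bar B(x_\perp)$ be the average of $B$ over the first slab, and put
$d\nu_m=|\varphi_m|^2d\nu$. The bound (\ref{thin}) holds for all $h$ at once,
so $h$ may depend on the configuration. Let $K$ be real, even and finitely
supported. Take $h=K*\bar B$ in the square $|x_1|,|x_2|\le R$ and $h=0$
outside. Then
\begin{align*}
\langle X_1(h)\rangle&=(2R+1)^2\int\tilde K\,d\nu_m,\\
\langle\|\Delta h\|^2\rangle&=(2R+1)^2\int\hat k_\perp^4\tilde K^2\,d\nu_m+O(R).
\end{align*}
Averaging (\ref{thin}) and letting $R\to\infty$ gives
\begin{equation}
\Big(\int\tilde K\,d\nu_m\Big)^2
\le\frac{49}4\int\hat k_\perp^4\tilde K^2\,d\nu_m . \label{filter}
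\end{equation}
Now let $\tilde K$ approach $1/(\hat k_\perp^4+\epsilon)$ uniformly. In this
limit $\hat k_\perp^4\tilde K^2\le\tilde K$, and so
$\int d\nu_m/(\hat k_\perp^4+\epsilon)\le49/4$. Monotone convergence yields
(\ref{rule}).

Near the given point $d\nu=\sigma_iD_{ij}\sigma_j\,d^3k/(2\pi)^3$, with
$\sigma=(-\sin k_2,\sin k_1,0)$. The block $i,j\le2$ of $D$ is positive
semi-definite with positive trace. For small $k_\perp$ in an open cone, and
$k_3$ in an interval, $\sigma_iD_{ij}\sigma_j$ is therefore at least a positive
multiple of $k_\perp^2$. The zeros of $\varphi_m$ are isolated. Thus the
integral in (\ref{rule}) diverges like $\int d^2k_\perp/k_\perp^2$.
\end{proof}

The propagator is needed here only near one momentum, which may be non-zero.
In contrast to refs.~\cite{MWGA,Z91,ZZ}, it does not matter whether it vanishes
at $\mathbf k=0$.

\subsection{Comparison to three-dimensional Yang-Mills theory}

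Omitting the temporal links changes nothing in the proofs. Theorems \ref{main}
and \ref{sum} thus also hold in three-dimensional lattice YM theory.

At high temperature the static modes are described by a three-dimensional
theory with coupling $g_3^2=g^2T$, in which the electric gluon is an adjoint
Higgs field \cite{MWGA}. The gauge field needs no infinite renormalization
there, and the Gribov condition can be imposed directly in the continuum. The
calculation of lemma \ref{horizon} shows that $\partial\cdot A=0$ and
$-\partial\cdot D(A)\ge0$ imply (\ref{uv}) for smooth $u,v$ of compact support,
with sums replaced by integrals. The reflection is now $z\to-z$.

\begin{theorem}\label{cont}
Let $\cA$ be a translation-invariant random distribution on $\mathbb R^3$
which satisfies (\ref{uv}) with probability one. Let its two-point function be
\[
g_3^2\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)\frac{Z_T(k)}{k^2}
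\]
with bounded $Z_T$. If the correlation functions of
$B=\partial_1\cA_2-\partial_2\cA_1$ are reflection positive, then $Z_T=0$
almost everywhere.
\end{theorem}

\begin{proof}
By (\ref{uv}) smoothly smeared fields are bounded. Positivity therefore extends
from polynomials to bounded continuous functions of them. Since $Z_T$ is
bounded, $\langle(\int jB)^2\rangle\le C\|j\|^2$. Positivity thus extends
further to square-integrable smearing functions in $z>0$. This includes the
slab averages $X_n(h)$ for smooth $h$. It also includes the averages $Y_n^+$
and $Y_n^-$ taken with an extra weight that rises linearly from 0 to 1, or
falls from 1 to 0, across the slab.

In lemma \ref{tube} let $u$ and $v$ go to zero linearly in $z$ over one slab at
each end. Such piecewise linear profiles are admissible by approximation. The
result is, with probability one,
\[
|Y_1^++X_2+\dots+X_{n-1}+Y_n^-|\le n\,c_h+o(n).
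\]
Set $f_n=\phi(X_n)\psi(Y_n^+)\psi(Y_n^-)$, where $\phi,\psi\ge0$ are bounded
and continuous, $\psi$ has compact support, and $\phi$ vanishes below
$c_h+\epsilon$. By the last inequality $f_1\cdots f_n=0$ for large $n$.

A reflection exchanges $Y^+$ and $Y^-$, so $\theta f_n=f_{1-n}$. Positivity for
$F=f_1\cdots f_n-\langle f_1\cdots f_n\rangle$ then gives
$\langle f_1\cdots f_{2n}\rangle\ge\langle f_1\cdots f_n\rangle^2$. Hence
$\langle f_1\rangle=0$ for all such $\phi$, $\psi$ and $\epsilon>0$. Applied to
$\pm h$, this proves (\ref{thin}) with probability one.

The slab average $\bar B$ is a random distribution on $\mathbb R^2$, so the
bound extends from a countable dense set to all test functions $h$. The
derivation of (\ref{filter}) now applies, with $K$ smooth and the edge of the
square smoothed over a unit distance. By approximation in the Schwartz space
one may take $\tilde K=\chi(k_\perp)/(k_\perp^4+\epsilon)$, where
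$0\le\chi\le1$ is a smooth even cutoff. Letting $\chi\to1$ and $\epsilon\to0$
gives
\begin{equation}
g_3^2\int\frac{d^3k}{(2\pi)^3}\,\frac{Z_T(k)}{k^2\,k_\perp^2}
\left(\frac{\sin(mk_3/2)}{mk_3/2}\right)^2\le\frac{49}4 .
\end{equation}
At fixed $k$ the integral over the polar angle $\vartheta$ diverges like
$\int d\vartheta/\sin\vartheta$, unless $mk$ is a multiple of $2\pi$. Since
$Z_T\ge0$, it must vanish almost everywhere.
\end{proof}

Any such continuum theory with a non-zero magnetic propagator therefore
violates positivity. It is irrelevant how strongly the Higgs field couples to
the magnetic sector. For this conclusion the assumption of ref.~\cite{MGAW}
that $Z_L$ is negligible can be dropped.

Lemma \ref{horizon} also sharpens (\ref{Zw}) by a factor $N$. Let $\nu_i$ be
defined like $\nu$, with $\cA_i$ in place of $B$, and let
$\hat k^2=\sum_{l=1}^34\sin^2(k_l/2)$.

\begin{proposition}
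Every translation-invariant probability measure on the lattice Gribov region
satisfies $\int d\nu_i/\hat k^2\le1$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the box $|x_i|\le R$, $|x_l|\le R^3$ for $l\ne i$. Take
$v=K*\cA_i$ in $\Lambda$ and $v=0$ outside. Take
$u=\chi\max(-R-1,\min(x_i,R+1))$, where $\chi=1$ on $\Lambda$ and its neighbors
and falls linearly to zero over a distance $R^2$. Then
$\|\nabla u\|^2=|\Lambda|+O(R^6)$, while $|\Lambda|\sim8R^7$. Averaging
(\ref{uv}) and letting $R\to\infty$ gives
$(\int\tilde K\,d\nu_i)^2\le\int\hat k^2\tilde K^2d\nu_i$. Now let
$\tilde K\to1/(\hat k^2+\epsilon)$ and then $\epsilon\to0$.
\end{proof}

In continuum notation this is (\ref{Zw}) with 1 on the right side.

The Gribov condition alone cannot force the violation to occur in the two-point
function. To see this, consider the random plane wave
$A_i=|\mathbf q|\,e_i\cos(\mathbf q\mathbf x+\alpha)\,t^3$. The phase $\alpha$
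and the unit vector $\mathbf e\perp\mathbf q$ are uniformly distributed, and
$\mathbf q$ has a density proportional to $1/[q^2(q^2+\mu^2)]$. One has
$A_i=\partial_lH_{li}\,t^3$ with the antisymmetric matrix
\[
H_{li}=\frac{q_le_i-q_ie_l}{|\mathbf q|}\,\sin(\mathbf q\mathbf x+\alpha).
\]
Both $H$ and the adjoint action of $t^3$ have operator norm at most one. After
an integration by parts, the field-dependent term of $-\partial\cdot D$ is thus
bounded by $-\partial^2$, so the wave lies in the Gribov region. Its propagator
is transverse and proportional to $1/(q^2+\mu^2)$, which has a
K\"all\'en-Lehmann representation. Higher correlation functions are therefore
indispensable in theorem \ref{cont}.

\section{Summary and outlook}

In SU(2) and SU(3) lattice gauge theory the static magnetic gluon field in
Landau gauge has no positive-metric representation, at any temperature and for
any choice of local minima. In this sense the spatial confinement proposed in
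ref.~\cite{MGAW} holds without a truncation of the DSE, without neglecting
$Z_L$, and without an infrared-enhanced ghost or a vanishing gluon propagator.
The same conclusion applies to every three-dimensional continuum theory in the
Gribov region with a bounded, non-zero dressing function $Z_T$.

Several questions remain open. The proof does not show that the propagator
itself violates positivity, as the simulations indicate. By the last example
this would need further dynamical input. For $N\ge4$ and arbitrary local minima
the condition on the propagator in theorem \ref{sum} is still required. The
existence of the continuum measure is a hypothesis of theorem \ref{cont}, and
no statement is made about the four-dimensional continuum limit, where the
field is renormalized by a divergent factor. Finally, the criterion concerns a
gauge-fixed field and holds for a wide class of actions. It does not imply an
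area law for spatial Wilson loops.

\end{document}
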